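\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}

\begin{document}

\title[Mori dream surfaces with multiple fibers]{Mori dream elliptic surfaces with multiple fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

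\begin{abstract}
The deformation class of a regular elliptic surface over $\mathbb C$ is
determined by $\chi=\chi(\mathcal O_X)$ and the multiplicities
$m_1,\ldots,m_k$ of its multiple fibers. Let $M$ be their least common
multiple. We prove that the class contains a Mori dream surface whenever at
least $12\chi$ of the multiplicities equal $M$. In the opposite direction,
for fixed odd multiplicities with $15\nmid M$, it contains one for all $\chi$
outside a set of density zero. The first statement rests on a comparison
theorem: for odd $N$, if a surface of period $N$ has a fiber of multiplicity
$N$ over every singular fiber of its semistable Jacobian, then multiplication
by $N$ is a finite morphism onto the Jacobian and identifies the two Mori
cones. The second is obtained from base changes of Halphen surfaces. We also
construct, for each $\chi\ge2$, infinitely many simply connected Mori dream
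surfaces of Kodaira dimension one which are homeomorphic and pairwise not
diffeomorphic. For $\chi=2$ they are exotic K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective surface with $q=0$ is a Mori dream surface, in the sense
of Hu and Keel \cite{HK00}, when its Cox ring is finitely generated. This
happens exactly when finitely many semiample classes generate its nef cone;
see \cite[Corollary~2.6]{AHL10}. To verify the property one must therefore
find the extremal curves, and then find morphisms contracting them.

For rational surfaces of positive anticanonical Iitaka dimension
\cite{AL11,TVV11} and for K3 surfaces \cite{AHL10}, both steps rely on
Riemann--Roch. Examples of general type are given in \cite{KL19}. In Kodaira
dimension one, Laface, Li, and Liu \cite{LLL26} constructed Mori dream
surfaces of every Picard number $\rho\ge2$ and asked for a classification
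\cite[Problem~1.7]{LLL26}. Laface and Li \cite{LL26a,LL26b} enlarged the
numerical range of these examples and computed Cox rings. Fallucca,
Pignatelli, and Polizzi \cite{FPP26} studied a necessary condition on the
Picard number of an arbitrary fibred Mori dream surface.

The surfaces of \cite{LLL26,LL26a,LL26b} have a section, so they occupy a
single deformation class for each value of $\chi(\mathcal O_X)$. Every other
deformation class consists of surfaces with multiple fibers. On these there is
no section to bound the Mori cone, and every horizontal curve has degree over
the base divisible by all the multiplicities. Riemann--Roch produces no
negative curves of large degree. Our purpose is to show that large families of
these classes contain Mori dream surfaces nonetheless.

By an \emph{elliptic surface} we mean a smooth complex projective surface with
a relatively minimal genus one fibration
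\[
 \pi\colon X\longrightarrow\mathbb P^1
\]
and with $\chi=\chi(\mathcal O_X)>0$. If its multiple fibers have
multiplicities $m_1,\ldots,m_k$, we say that $X$ has \emph{type}
$(\chi;m_1,\ldots,m_k)$. Surfaces of the same type are deformation equivalent
\cite[Theorem~I.7.6]{FM94}.

Let $J\to\mathbb P^1$ be the Jacobian surface of $X$. The generic fiber of $X$
is a torsor under that of $J$, and the order of this torsor is the
\emph{period} of $X$. For an integer $N\ge2$, we call $X$ \emph{$N$-saturated}
if $J$ is semistable, the period of $X$ divides $N$, and $X$ has a fiber of
multiplicity $N$ over every point at which the fiber of $J$ is singular. The
remaining multiple fibers may be arbitrary in number and position, and their
multiplicities may be any divisors of $N$.

\begin{theorem}
\label{saturated-thm}
Let $X$ be an $N$-saturated elliptic surface with Jacobian $J$.
\begin{enumerate}
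\item Suppose that $N$ is odd, or that every singular fiber of $J$ has an even
number of components. Then there is a finite morphism $\psi\colon X\to J$ of
degree $N^2$ such that
\[
 \NE(X)=\psi^*\NE(J).
\]
Moreover, $X$ is a Mori dream surface if and only if $J$ is.
\item If $\rho(J)=2$, then $X$ is a Mori dream surface, whatever the parity
of $N$.
\end{enumerate}
\end{theorem}

The map $\psi$ is multiplication by $N$ on the fibers. On a Jacobian surface
this map is not finite near a fiber of type $I_n$, since it winds the cycle of
components $N$ times around itself. Near a fiber of multiplicity $N$, the
smooth fibers already wind $N$ times around the reduced cycle. The two
windings compensate each other, and $\psi$ is bijective on components. For
even $N$ the cycle may also be rotated by half a step. In that case we use the
covariants of a binary cubic to construct a second fibration on $X$.

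The known criteria for Jacobian surfaces thus carry over to surfaces without a
section.

\begin{corollary}
\label{criterion-cor}
Let $X$ be $N$-saturated, with $N$ odd and $\chi\ge3$. Assume that $\MW(J)$ is
finite and that the reducible fibers of $J$ have types
$I_{n_1},\ldots,I_{n_s}$, where $s\ge1$. The preimage $C$ of the zero section
is an irreducible curve with $C^2=-N^2\chi$. Together with the components of
the reducible fibers, it generates $\NE(X)$ if and only if
\[
 \sum_{i=1}^s\frac{\lfloor n_i^2/4\rfloor}{n_i}\le\chi.
\]
The surface $X$ is a Mori dream surface as soon as $\sum_in_i\le2\chi+4$.
\end{corollary}

Saturated surfaces have many multiple fibers. A different construction applies
when there are few of them.

\begin{theorem}
\label{Halphen-thm}
Let $\chi\ge2$, $N\ge1$, and $\mu\in\{5,6\}$. Let $e_1,\ldots,e_r$ be positive
integers with
\[
 e_1+\cdots+e_r=\mu\chi,\qquad \gcd(\mu,e_1,\ldots,e_r)=1.
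\]
Then there is a Mori dream elliptic surface $X$ with $\rho(X)=2$ and
$\chi(\mathcal O_X)=\chi$ whose multiple fibers have as multiplicities those of
the numbers $N/\gcd(N,e_i)$ which exceed one.
\end{theorem}

Here $X$ is a base change of a Halphen surface of index $N$ with a fiber of
type $\mathrm{II}^*$. Ramification of order five or six turns this fiber into
irreducible fibers, and a dimension count for rational curves shows that no
new divisor classes appear. A fiber of type $I_9$ leads in the same way to
simply connected examples of large Picard number.

\begin{theorem}
\label{one-fiber-thm}
Let $\chi\ge2$ and $m\ge2$ be coprime. There is a Mori dream elliptic surface
of type $(\chi;m)$ and Picard number $9\chi+1$. For fixed $\chi$, these
surfaces have Kodaira dimension one, are simply connected, and are
homeomorphic but pairwise not diffeomorphic. For $\chi=2$ they are
homeomorphic to a K3 surface.
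\end{theorem}

The main application concerns the distribution of Mori dream surfaces among
deformation classes.

\begin{theorem}
\label{Mainthm}
Let $\chi\ge1$ and $k\ge1$, let $m_1,\ldots,m_k\ge2$, and put
$M=\operatorname{lcm}(m_1,\ldots,m_k)$. There is a Mori dream surface of
Kodaira dimension one and type $(\chi;m_1,\ldots,m_k)$ in each of the
following cases.
\begin{enumerate}
\item At least $12\chi$ of the $m_i$ equal $M$. If $\chi=1$, four suffice.
\item The integer $M$ is prime to $5$ or prime to $6$, and $\chi$ has a
divisor which is prime to $M$ and at least $kM$. If $M$ is even, we also
require that $M/m_i$ be odd for an odd number of indices $i$.
\end{enumerate}
\end{theorem}

Each case covers a set of types of density one. Fix $\chi$ and $N$, and
consider the types with $k$ multiplicities, all dividing $N$. The proportion
covered by (1) tends to one as $k\to\infty$. If instead the multiplicities are
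fixed as in (2), then only $O((\log x)^{\omega})$ values $\chi\le x$ are
missed, where $\omega$ is the number of primes dividing $M$.

These results fall short of a classification. We do not treat Dolgachev
surfaces, and for the multiplicities $(2,3,5)$ we obtain no example with any
value of $\chi$. We do not know whether the arithmetic conditions above
reflect an actual obstruction.

\begin{problem}
Is there a deformation class of elliptic surfaces with $q=0$ which contains no
Mori dream surface?
\end{problem}

Several ingredients are known. The rational maps from a torsor to its Jacobian
are classical and are used, for example, in \cite{BT00}. The behavior of
multiplication maps at the nodes of singular fibers underlies \cite{BKK16}.
Finite generation for extremal Halphen surfaces is contained in
\cite{AL11,Tot10}, and their Cox rings are studied in \cite{AG25}. The
dimension count for rational curves with prescribed tangencies is of the kind
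used in \cite{CH98}. According to \cite{FPP26}, Keum has announced results on
elliptic surfaces related to that paper; we have not seen them.

Section~\ref{Pre} collects facts on finite covers, torsors, and Halphen
surfaces. In Section~\ref{mult-section} we analyze the multiplication map and
prove Theorem~\ref{saturated-thm}. Theorems~\ref{Halphen-thm}
and~\ref{one-fiber-thm} are proved in Section~\ref{base-section}, and
Theorem~\ref{Mainthm} is deduced in Section~\ref{Example-Sect}.

\section{Preliminaries}
\label{Pre}
The ground field is $\mathbb C$, and curves are integral unless they are
called fibers or divisors. The letter $F$ denotes the class of a general fiber
of the fibration under discussion. Local computations are analytic.

\subsection{Mori dream surfaces}
We call a normal projective surface $Y$ \emph{regular} if it has only quotient
singularities and its resolution has $q=0$. Then $Y$ is $\mathbb Q$-factorial
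and $\Pic(Y)_{\mathbb Q}=N^1(Y)_{\mathbb Q}$. Such a surface is a Mori dream
surface if and only if $\Nef(Y)$ is generated by finitely many semiample
classes \cite[Definition~1.10 and Proposition~2.9]{HK00}.

\begin{lemma}
\label{cover-lem}
Let $f\colon X\to Y$ be a surjective morphism of regular surfaces.
\begin{enumerate}
\item If $X$ is a Mori dream surface, then so is $Y$.
\item Suppose that $f$ is finite and $\rho(X)=\rho(Y)$. Then
$\Nef(X)=f^*\Nef(Y)$ and $\NE(X)=f^*\NE(Y)$, and $X$ is a Mori dream surface if
and only if $Y$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem~1.1]{Oka16}. In the second, $f^*$
multiplies the intersection form by $\deg f$. It is therefore injective on
$N^1(Y)$, and bijective by the hypothesis on Picard numbers. A class is nef
exactly when its pullback is nef. This identifies the nef cones, and hence
their duals. Since pullbacks of semiample divisors are semiample, $X$ is a
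Mori dream surface if $Y$ is. The converse follows from (1).
\end{proof}

\subsection{Elliptic surfaces and their Jacobians}
An elliptic surface $X$ of type $(\chi;m_1,\ldots,m_k)$ has $q(X)=0$,
topological Euler number $12\chi$, and canonical class
\begin{equation}
\label{canonical-eq}
 K_X\sim(\chi-2)F+\sum_{i=1}^k(m_i-1)D_i,
\end{equation}
where $m_iD_i$ are the multiple fibers \cite[Section~V.12]{BHPV04}. Thus
$\kappa(X)=1$ if and only if $\chi-2+\sum_i(1-1/m_i)>0$. By
\cite[Theorem~II.2.3]{FM94},
\begin{equation}
\label{pi1-eq}
 \pi_1(X)\simeq\langle g_1,\ldots,g_k\mid
 g_1^{m_1}=\cdots=g_k^{m_k}=g_1\cdots g_k=1\rangle.
\end{equation}

\begin{proposition}
\label{torsor-prop}
Let $J\to\mathbb P^1$ be a Jacobian elliptic surface.
\begin{enumerate}
\item If $X$ has Jacobian $J$, then each fiber of $X$, divided by its
multiplicity, has the Kodaira type of the corresponding fiber of $J$.
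Moreover, $\chi(\mathcal O_X)=\chi(\mathcal O_J)$ and $\rho(X)=\rho(J)$.
\item Let $p_1,\ldots,p_k$ be distinct points over which $J$ has fibers of
type $I_n$, $n\ge0$, and let $m_1,\ldots,m_k\ge2$ divide $N$. There is an
elliptic surface with Jacobian $J$ and period dividing $N$ which has a fiber
of multiplicity $m_i$ over $p_i$ and no other multiple fibers.
\end{enumerate}
\end{proposition}

\begin{proof}
For the types of the fibers, see \cite[Section~5.3]{CD89}. They show that the
Euler numbers agree. Let $E$ be the generic fiber of $J$ over
$K=\mathbb C(\mathbb P^1)$. Since $\operatorname{Br}(K)=0$, the group of line
bundles of degree zero on the generic fiber of $X$ is $E(K)$. The
Shioda--Tate formula then gives the same value for $\rho(X)$ and $\rho(J)$.

For (2) we use the Ogg--Shafarevich sequence
\[
 0\longrightarrow\operatorname{Br}(J)\longrightarrow H^1(K,E)
 \longrightarrow\bigoplus_{p\in\mathbb P^1}H^1(K_p,E)\longrightarrow0,
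\]
which is exact because $J$ has a singular fiber \cite[Section~5.4]{CD89}. The
local group is $(\mathbb Q/\mathbb Z)^2$ at a smooth fiber and
$\mathbb Q/\mathbb Z$ at a fiber of type $I_n$ with $n\ge1$. The multiplicity
of a fiber is the order of the local class. As $J$ is simply connected,
$\operatorname{Br}(J)\simeq(\mathbb Q/\mathbb Z)^{b_2-\rho}$ is divisible, so
the sequence remains exact on $N$-torsion. It suffices to lift local classes
of orders $m_1,\ldots,m_k$.
\end{proof}

\subsection{Halphen surfaces}
A \emph{Halphen surface of index $N$} is an elliptic surface of type $(1;N)$,
or a rational Jacobian elliptic surface if $N=1$. It has Picard number ten. If
$ND$ is the multiple fiber, or any fiber when $N=1$, then $K\sim-D$ by
\eqref{canonical-eq}. We need the following known criterion (compare
\cite{AL11,Tot10}) also for certain blow-ups, and so we include its proof.

\begin{proposition}
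\label{Halphen-prop}
Let $S\to\mathbb P^1$ be a fibration on a smooth projective surface with
$q(S)=0$ and $\rho(S)\ge3$. Suppose that the reduction $D$ of some fiber $F_0$
has simple normal crossings and satisfies $D\sim-K_S$, and that the vertical
curves span $F^\perp$. Then $S$ is a Mori dream surface.
\end{proposition}

\begin{proof}
Choose $c$ with $F_0\le cD$. A horizontal negative curve $\Gamma$ has
$K_S\cdot\Gamma=-D\cdot\Gamma<0$. Hence it is a $(-1)$-curve and
$F\cdot\Gamma\le c$. There are thus finitely many possibilities for its
intersection numbers with the vertical curves. These numbers determine its
class modulo $\mathbb QF$, and the equation $\Gamma^2=-1$ then determines the
class. Therefore $S$ has finitely many negative curves.

An extremal ray of $\NE(S)$ which is not spanned by a negative curve is
spanned by a nef class $z$. Since $\rho(S)\ge3$, every $K_S$-negative extremal
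ray is spanned by a $(-1)$-curve, so $D\cdot z\le0$. It follows that
$F\cdot z=0$, and $z$ is proportional to $F$ by the Hodge index theorem. Thus
$\NE(S)$ is rational polyhedral.

Let $L$ be a nef divisor. If $L\cdot F=0$, then $L$ is proportional to $F$ and
is semiample. Otherwise put $\Delta=D-\varepsilon F_0$ for a small rational
$\varepsilon>0$. The pair $(S,\Delta)$ is klt, and
\[
 L-(K_S+\Delta)\equiv L+\varepsilon F
\]
is nef and big. The basepoint-free theorem \cite[Theorem~3.3]{KM98} shows that
$L$ is semiample.
\end{proof}

\section{The multiplication map and proof of Theorem~\ref{saturated-thm}}
\label{mult-section}
Throughout this section, $X$ is $N$-saturated with Jacobian $J$. Since the
period divides $N$, the variety $\Pic^N$ of the generic fiber of $X$ has a
rational point $\mathcal L$. We obtain a rational map over $\mathbb P^1$,
\[
 \psi\colon X\dashrightarrow J,\qquad
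 x\longmapsto\mathcal O(Nx)\otimes\mathcal L^{-1}.
\]
On a general fiber it is multiplication by $N$ followed by a translation. In
particular, it is \'etale there and has degree $N^2$.

\subsection{The local model}
We recall the toric description of a fiber of type $I_n$; see
\cite[Section~V.9]{BHPV04}. For $\epsilon\in\{0,\frac12\}$, consider the fan
whose rays pass through the points $(j+\epsilon,1)$, $j\in\mathbb Z$, and
whose maximal cones are spanned by consecutive rays. Let $T_\epsilon$ be the
part of the associated toric surface, with torus coordinates $(w,t)$, which
lies over a small $t$-disc. The group $\mathbb Z$ acts on it through
$(w,t)\mapsto(t^nw,t)$. For a suitable coordinate $t$, a neighborhood of an
$I_n$-fiber of $J$ is $T_0/\mathbb Z$, and the group law is multiplication in
$w$. Local sections are given by nonzero meromorphic germs $w=a(t)$, taken
modulo powers of $t^n$.

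If $n=1$, then $T_{1/2}/\mathbb Z$ is obtained from $T_0/\mathbb Z$ by blowing
up the node and contracting the strict transform of the fiber. Indeed,
$(2j+1,2)=(j,1)+(j+1,1)$.

\begin{lemma}
\label{local-lem}
Let $p\in\mathbb P^1$, and let the fiber of $J$ over $p$ have type $I_n$ with
$n\ge0$.
\begin{enumerate}
\item If $N$ is odd or $n$ is even, then $\psi$ is a finite morphism over a
neighborhood of $p$.
\item If $N$ is even and $n=1$, then over a neighborhood of $p$ the map $\psi$
defines a finite morphism onto $T_{1/2}/\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict all surfaces to a small disc about $p$. Let $m$ be the multiplicity
of the fiber of $X$, and let $X'$ be the normalization of the base change
$t=s^m$. The map $X'\to X$ is an \'etale cyclic cover. The surface $X'$ is
relatively minimal, and its central fiber is reduced, so it has a section. We
use this section to identify $X'$ with the minimal model of the base change of
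$J$. The induced map $\psi'\colon X'\dashrightarrow J$ is then multiplication
by $N$, followed by translation by a section and by the projection to $J$. It
suffices to prove the assertions for $\psi'$. They are clear when $n=0$.

Suppose that $n\ge1$, so that $m=N$. Then $X'=T'/\mathbb Z$, where $T'$ is a
copy of $T_0$ with coordinates $(w,s)$ and the generator of $\mathbb Z$
multiplies $w$ by $s^{Nn}$. Let $\zeta$ be a primitive $N$-th root of unity.
Since $X$ is generically a torsor under $J$, a generator $\sigma$ of the
covering group and the map $\psi'$ have the form
\[
 \sigma(w,s)=(a(s)w,\zeta s),\qquad
 \psi'(w,s)=(b(s)w^N,s^N)
\]
for nonzero meromorphic germs $a$ and $b$. Let $cs^\alpha$ be the leading term
of $a$, and let $\beta$ be the order of $b$.

The relation $\sigma^N=1$ says that $\prod_{i=0}^{N-1}a(\zeta^is)$ is a power
of $s^{Nn}$. Comparing orders and leading coefficients, we find
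\[
 n\mid\alpha,\qquad c^N\zeta^{\alpha N(N-1)/2}=1.
\]
The relation $\psi'\circ\sigma=\psi'$ says that $a(s)^Nb(\zeta s)/b(s)$ is a
power of $s^{Nn}$. Hence $c^N\zeta^\beta=1$, and therefore
\begin{equation}
\label{shift-eq}
 \beta\equiv\alpha\,\frac{N(N-1)}2\pmod N.
\end{equation}
In case (1), either $N$ is odd or $\alpha$ is even, so $\beta\equiv0$. In case
(2), $\sigma$ rotates the $N$ components of the central fiber of $X'$ by
$\alpha$ steps. A nontrivial power of $\sigma$ has no fixed points, so it
preserves none of these rational curves. Thus $\alpha$ is prime to $N$. In
particular $\alpha$ is odd, and \eqref{shift-eq} gives $\beta\equiv N/2$.

Put $\epsilon=0$ in case (1) and $\epsilon=\frac12$ in case (2). After
multiplying the coordinate $w$ on $T'$ by an $N$-th root of the unit
$b(s)/s^\beta$, the map $\psi'$ becomes monomial:
\[
 (w,s)\longmapsto(s^\beta w^N,s^N).
\]
It sends the ray through $(j,1)$ to the ray through $(j+\beta/N,1)$. Since
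$\beta/N\equiv\epsilon\pmod{\mathbb Z}$, it carries the fan of $T'$
bijectively onto that of $T_\epsilon$, and so it is a finite morphism
$T'\to T_\epsilon$. Multiplication of $w$ by $s^{Nn}$ on the source
corresponds to multiplication by $t^{Nn}$ on the target. The morphism
therefore descends to a finite morphism $X'\to T_\epsilon/\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturated-thm}(1)]
Lemma~\ref{local-lem}(1) applies at every point of $\mathbb P^1$, so $\psi$ is
a finite morphism. By Proposition~\ref{torsor-prop}(1), $\rho(X)=\rho(J)$. The
remaining assertions follow from Lemma~\ref{cover-lem}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion-cor}]
Let $\Gamma$ be a negative curve on $J$. The class $\psi^*\Gamma$ spans an
extremal ray of $\NE(X)$, so every component of $\psi^*\Gamma$ lies on this
ray. Two distinct components would have negative intersection, and hence there
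is only one. If $\Gamma$ is horizontal, then $\psi^*\Gamma$ is reduced,
because $\psi$ is \'etale on a general fiber. Thus the zero section pulls back
to a curve $C$ with $C^2=-N^2\chi$, and the components of the reducible fibers
of $X$ and $J$ correspond bijectively.

By \cite[Theorem~1.1(1)]{LLL26}, the displayed inequality holds exactly when
the zero section and these components generate $\NE(J)$. By \cite{LL26b}, $J$
is a Mori dream surface if $\sum_in_i\le2\chi+4$. Both statements pass to $X$
by Theorem~\ref{saturated-thm}(1).
\end{proof}

\subsection{A second fibration}
To treat even $N$, we construct a pencil on $J$ which becomes a morphism on
the models $T_{1/2}/\mathbb Z$.

\begin{lemma}
\label{cubic-lem}
Suppose that all singular fibers of $J$ have type $I_1$, and let
$\widetilde J\to J$ be the blow-up of their nodes. There is a morphism
$\theta\colon\widetilde J\to\mathbb P^1$ which is nonconstant on the smooth
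fibers and constant on the strict transform of every singular fiber.
\end{lemma}

\begin{proof}
Locally on the base, write $J$ as $y^2=f(x,1)$, where $f(x,z)$ is a binary
cubic. Let $\operatorname{disc}(f)$ be its discriminant and
$H=f_{xx}f_{zz}-f_{xz}^2$ its Hessian. Set
\[
 \theta=\frac{\operatorname{disc}(f)\,f^2}{H^3}.
\]
The numerator and the denominator are covariants of degree six in the
coefficients, of degree six in $(x,z)$, and of weight six. Their quotient is
therefore unchanged by rescaling $f$ and by linear substitutions, and it
defines a rational function on $J$.

If $f$ has distinct roots, it is equivalent to $x^3+z^3$, whose Hessian is a
multiple of $xz$. Hence $\theta$ is a morphism along every smooth fiber and is
nonconstant on it. On a singular fiber, $H$ vanishes only at the double root
of $f$. Thus $\theta$ is a morphism away from the nodes.

Near a singular value, a holomorphic linear substitution and a rescaling bring
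$f$ to the form $z(x^2-\tau z^2)$. Here $\tau$ is a coordinate on the base,
since the discriminant has a simple zero. Then $H=-4(x^2+3\tau z^2)$, and
$\operatorname{disc}(f)$ is a constant multiple of $\tau$. Near the node, $J$
has coordinates $(x,\eta)$ with $\eta^2=x^2-\tau$. Up to a constant factor,
\[
 \theta=\frac{(x^2-\eta^2)\,\eta^4}{(4x^2-3\eta^2)^3}.
\]
This is a rational function of $x/\eta$, so it is a morphism after one
blow-up. It vanishes on the strict transform of the fiber $x^2=\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturated-thm}(2)]
Since $J$ is semistable and $\rho(J)=2$, all its singular fibers have type
$I_1$. The Weierstrass coordinate $x$ presents $J$ as a finite double cover of
a Hirzebruch surface, so $J$ is a Mori dream surface by
Lemma~\ref{cover-lem}(2). For odd $N$ we conclude by part~(1).

Let $N$ be even. Over a neighborhood of each singular value, the morphism
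$\theta$ of Lemma~\ref{cubic-lem} is constant on the curve contracted by
$\widetilde J\to T_{1/2}/\mathbb Z$. It therefore descends to this normal
surface. By Lemma~\ref{local-lem}, the composite $\theta\circ\psi$ is a
morphism $X\to\mathbb P^1$. Its fiber class $G$ is semiample and satisfies
$G^2=0$ and $G\cdot F>0$. As $\rho(X)=2$, the classes $F$ and $G$ span the two
boundary rays of the positive cone. Hence they generate $\Nef(X)$.
\end{proof}

\section{Base changes of Halphen surfaces}
\label{base-section}
\subsection{Sections after base change}
Fix integers $\chi\ge2$ and $\mu\ge1$, and positive integers $e_1,\ldots,e_r$
with $\sum_ie_i=\mu\chi$ and $\gcd(\mu,e_1,\ldots,e_r)=1$. Let $\mathcal P$ be
the family of maps $\mathbb P^1\to\mathbb P^1$ of the form
\[
 \varphi=\frac{\ell_1^{e_1}\cdots\ell_r^{e_r}}{u^\mu},
\]
where the $\ell_i$ are linear forms, $u$ is a form of degree $\chi$, and
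$\ell_1\cdots\ell_ru$ is squarefree. Such a map is given by its zeros, its
poles, and a scalar. Thus $\mathcal P$ is irreducible and
\[
 \dim\mathcal P=r+\chi+1.
\]
For a Jacobian elliptic surface $J$, we write $J_\varphi$ for the relatively
minimal model of its base change by $\varphi$.

\begin{proposition}
\label{NL-prop}
Let $p\colon J\to\mathbb P^1$ be a rational Jacobian elliptic surface whose
fiber $F_0$ over $0$ is smooth or of type $I_n$ with $n\ge3$. A very general
$\varphi\in\mathcal P$ is unramified over the singular values of $p$ in
$\mathbb C^*$ and satisfies $\MW(J_\varphi)=\MW(J)$.
\end{proposition}

\begin{proof}
The first condition is open, and it can be achieved by rescaling $\varphi$.

We next show that a general $\varphi$ is not a composite of two maps of degree
at least two. By Riemann--Hurwitz, the total ramification of $\varphi$ over
$\mathbb C^*$ is $b=r+\chi-2$. A cover of given degree is determined by its
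branch points, up to $\Aut(\mathbb P^1)$ and finitely many choices. Since
$\dim\mathcal P=b+3$, a general $\varphi$ has $b$ distinct branch points in
$\mathbb C^*$, and over each of them there is a single simple ramification
point. Suppose that $\varphi=\varphi_1\circ\varphi_2$ with
$\deg\varphi_2\ge2$. Over a branch point of $\varphi_1$, the total
ramification of $\varphi$ is at least $\deg\varphi_2$. Hence $\varphi_1$ is
unramified over $\mathbb C^*$, and it is a power map $z\mapsto z^d$ in a
suitable coordinate. Then $d$ divides $\mu$ and every $e_i$, so $d=1$.

A section of $J_\varphi$ is a morphism $h\colon\mathbb P^1\to J$ with
$p\circ h=\varphi$. Factor $h$ through the normalization of its image. By the
previous paragraph, for general $\varphi$ either the image is a section of $J$
or $h$ is birational onto its image. The maps $h$ of the second kind with
$p\circ h\in\mathcal P$ form a countable union of smooth irreducible locally
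closed subvarieties $T$ of $\operatorname{Hom}(\mathbb P^1,J)$. Since
$r+2<\dim\mathcal P$, it suffices to prove that
\begin{equation}
\label{dimension-eq}
 \dim T\le r+2.
\end{equation}

Let $\mathrm{ev}\colon T\times\mathbb P^1\to J$ be the evaluation map. After
shrinking $T$, the reduced preimage $B$ of $F_0$ is \'etale of degree $r$ over
$T$, and the image curves define a morphism
$\gamma\colon T\to\operatorname{Hilb}(J)$. As $K_J\sim-F_0$, there is a
two-form $\Omega$ on $J$ with a simple pole along $F_0$ and with no other
zeros or poles. It is logarithmic, because $F_0$ has normal crossings. Hence
$\mathrm{ev}^*\Omega$ has at most a simple pole along $B$. Contracting it with
a tangent vector $v$ to $T$ at $h$ and restricting to
$\{h\}\times\mathbb P^1$, we obtain a linear map
\[
 T_hT\longrightarrow H^0\bigl(\mathbb P^1,K_{\mathbb P^1}(B_h)\bigr)
 \simeq\mathbb C^{r-1}.
\]
Suppose that $v$ lies in its kernel. Since $\Omega$ is nondegenerate off
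$F_0$, the vector $d\,\mathrm{ev}(v,0)$ is tangent to the curve
$\Gamma=h(\mathbb P^1)$ at a general point. The section $d\gamma(v)$ of
$\mathcal O_\Gamma(\Gamma)$ then vanishes generically, so it is zero. Thus
$d\gamma$ has rank at most $r-1$ everywhere, and $\dim\gamma(T)\le r-1$. Two
birational parametrizations of the same curve differ by an element of
$\Aut(\mathbb P^1)$. This proves \eqref{dimension-eq}.
\end{proof}

\subsection{Picard number two}

\begin{proof}[Proof of Theorem~\ref{Halphen-thm}]
Let $J$ be the rational elliptic surface
\begin{equation}
\label{E8-eq}
 y^2=x^3+x+t.
\end{equation}
It has a smooth fiber over $0$, two fibers of type $I_1$, and a fiber of type
$\mathrm{II}^*$ over $\infty$. In particular, $\MW(J)$ has rank zero. By
Proposition~\ref{torsor-prop}, there is a Halphen surface $S$ with Jacobian
$J$ whose fiber over $0$ has multiplicity $N$. The nine components of the
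fiber over $\infty$ span $F^\perp$, so $S$ is a Mori dream surface by
Proposition~\ref{Halphen-prop}.

The fiber of type $\mathrm{II}^*$ is a chain of curves with multiplicities
\[
 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 4,\ 2,
\]
together with a curve of multiplicity $3$ meeting the one of multiplicity $6$.
Let $S\to Y$ contract all its components except the one of multiplicity $\mu$,
and let $\Theta\subset Y$ be the image of that component. Then $\rho(Y)=2$,
the fiber of $Y$ over $\infty$ is $\mu\Theta$, and $Y$ is a Mori dream surface
by Lemma~\ref{cover-lem}(1).

For $\mu=6$ the singular points of $Y$ have types $A_5$, $A_2$, and $A_1$, and
the remaining component meets an end of each contracted chain. For $\mu=5$
there are two points of type $A_4$, and it meets an end of one chain and the
second curve of the other. A germ transversal to the $j$-th curve of an
$A_{l-1}$-chain has class $j$ in the local class group
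$\mathbb Z/l\mathbb Z$. Hence $\Theta$ generates the local class group at
every singular point of $Y$.

Choose a very general $\varphi\in\mathcal P$, and let $X$ be the normalization
of the base change of $Y$ by $\varphi$. It is finite over $Y$ and has a genus
one fibration with connected fibers. We claim that $X$ is smooth and that
every fiber is irreducible. Over $\varphi^{-1}(\mathbb C^*)$ this follows from
the first assertion of Proposition~\ref{NL-prop}.

Over the zero of $\ell_i$, the surface $X$ is locally the normalization of
$z^N=\tau^{e_i}$, where $z$ is a local equation of the reduced fiber of $Y$
and $\tau$ is a coordinate on the new base. Put $d_i=\gcd(N,e_i)$. Up to roots
of unity, each branch is parametrized by
\[
 z=v^{e_i/d_i},\qquad \tau=v^{N/d_i}.
\]
Thus $X$ is smooth there, and the fiber is $N/d_i$ times a smooth connected
curve.

Now consider a zero of $u$, where the base change is $1/t=\tau^\mu$. Let
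$y\in\Theta$, and write $(Y,y)=(\mathbb C^2,0)/G$, where $G$ is cyclic of
order $l\ge1$ and acts freely away from the origin. The function $1/t$ pulls
back to $g^\mu$, where $g$ is a reduced equation of the preimage of $\Theta$.
Since $g^\mu$ is invariant, $G$ acts on $g$ by a character. This character is
faithful: if $g^j$ is invariant, then $j\Theta$ is Cartier at $y$, and so
$l\mid j$. The normalized base change of $\mathbb C^2$ is the disjoint union
of the $\mu$ smooth sheets
\[
 \tau=\xi g,\qquad\xi^\mu=1,
\]
and $X$ is locally its quotient by $G$. The group permutes the sheets freely.
Hence $X$ is smooth, it has $\mu/l$ points over $y$, and near each of them the
fiber is the reduced curve $g=0$.

Take for $y$ the $A_{\mu-1}$-point obtained from the chain with multiplicities
$1,\ldots,\mu-1$. Then $l=\mu$, so the fiber has a single point over $y$. As
$\Theta$ meets an end of this chain, $g=0$ is smooth. Every component of the
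fiber maps onto $\Theta$ and therefore passes through that point. Thus the
fiber is irreducible, and the claim is proved.

It follows that $X$ is an elliptic surface with the required multiple fibers.
Its Jacobian $J_\varphi$ has the minimal Weierstrass equation
\[
 y^2=x^3+u^4x+u^{6-\mu}\,\ell_1^{e_1}\cdots\ell_r^{e_r},
\]
whose coefficients have degrees $4\chi$ and $6\chi$. Hence
$\chi(\mathcal O_X)=\chi$. All fibers are irreducible, and $\MW(J_\varphi)$
has rank zero by Proposition~\ref{NL-prop}. Therefore $\rho(X)=2=\rho(Y)$, and
Lemma~\ref{cover-lem}(2) shows that $X$ is a Mori dream surface.
\end{proof}

\subsection{One multiple fiber}

\begin{proof}[Proof of Theorem~\ref{one-fiber-thm}]
Let $J$ be the rational elliptic surface with singular fibers $I_9+3I_1$
\cite{Bea82}. Choose the coordinate $t$ so that the $I_9$-fiber lies over $0$
and the fiber over $\infty$ is smooth. By Proposition~\ref{torsor-prop}, there
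is a Halphen surface $S$ with Jacobian $J$ whose fiber over $0$ is $mD$, where
$D\sim-K_S$ is a cycle of nine curves. Apply Proposition~\ref{NL-prop} with
$\mu=r=1$ and $e_1=\chi$, and let $X_1$ be the normalization of the base
change of $S$ by a very general $\varphi=\ell_1^\chi/u$.

The surface $X_1$ is smooth away from the nodes of $D$. At a node, choose
coordinates with $t=(xy)^m$, and write the base change as $t=\tau^\chi$. Since
$m$ and $\chi$ are coprime, the normalization is given by
\[
 xy=z^\chi,\qquad\tau=z^m.
\]
Thus $X_1$ has nine singular points of type $A_{\chi-1}$. Let $X$ be its
minimal resolution. The special fiber of $X$ is $m$ times a cycle of $9\chi$
curves, and the other singular fibers are $3\chi$ fibers of type $I_1$. Hence
$X$ is an elliptic surface of type $(\chi;m)$. The group $\MW(J)$ is finite,
so Proposition~\ref{NL-prop} and the Shioda--Tate formula give
\[
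 \rho(X)=2+(9\chi-1)=9\chi+1.
\]

The exceptional curves of $X\to X_1$ over a node correspond to the monomial
valuations with weights $(j,\chi-j)$ in $(x,y)$, for $1\le j\le\chi-1$. Let
$Y\to S$ be the toroidal blow-up which inserts exactly these rays at each node
of $D$. In each chart the toric map $X\dashrightarrow Y$ identifies the two
fans, so it is a finite morphism. Moreover,
\[
 \rho(Y)=10+9(\chi-1)=\rho(X).
\]

By repeatedly blowing up nodes of the cycle, we obtain a smooth surface
$\widetilde S\to S$ which dominates $Y$. The reduced preimage of $D$ is an
anticanonical cycle on $\widetilde S$, and its components span $F^\perp$.
Proposition~\ref{Halphen-prop} shows that $\widetilde S$ is a Mori dream
surface. By Lemma~\ref{cover-lem}, the same holds for $Y$, and then for $X$.

By \eqref{canonical-eq} and \eqref{pi1-eq}, the surface $X$ has Kodaira
dimension one and is simply connected. Its Euler number is $12\chi$ and its
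signature is $-8\chi$. If $\chi$ is odd, the intersection form is odd by
Rokhlin's theorem. If $\chi$ is even, then $m$ is odd. In this case $K_X$ is
$(\chi-1)m-1$ times the reduced multiple fiber, so it is divisible by two and
the form is even. By Freedman's theorem \cite{Fre82}, $X$ is homeomorphic to a
Jacobian elliptic surface with the same $\chi$. Finally, for simply connected
elliptic surfaces with $p_g>0$, the product of the multiplicities is a
diffeomorphism invariant \cite[Chapter~VII]{FM94}. Distinct values of $m$
therefore give distinct smooth structures.
\end{proof}

\section{Examples in prescribed deformation classes}
\label{Example-Sect}
\subsection{Many multiple fibers}

\begin{proof}[Proof of Theorem~\ref{Mainthm}(1)]
Suppose first that $\chi\ge2$. Apply Proposition~\ref{NL-prop} to the surface
\eqref{E8-eq} with $\mu=6$ and all $e_i=1$. The resulting base change $J$ is a
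Jacobian elliptic surface with $12\chi$ fibers of type $I_1$, no other
singular fibers, and $\rho(J)=2$. If $\chi=1$, let $J$ instead be the rational
elliptic surface with singular fibers $2I_4+2I_2$ \cite{Bea82}. It is a Mori
dream surface by Proposition~\ref{Halphen-prop}.

In both cases, assign the multiplicity $M$ to every singular fiber of $J$, and
assign the remaining $m_i$ to distinct smooth fibers.
Proposition~\ref{torsor-prop} yields an $M$-saturated surface $X$ of type
$(\chi;m_1,\ldots,m_k)$. It is a Mori dream surface by
Theorem~\ref{saturated-thm}(2) if $\chi\ge2$, and by
Theorem~\ref{saturated-thm}(1) if $\chi=1$. Since $k\ge4$, formula
\eqref{canonical-eq} gives $\kappa(X)=1$.
\end{proof}

\begin{remark}
If $M$ is odd or $\chi=1$, the surface just constructed contains a curve of
self-intersection $-M^2\chi$, by the proof of Corollary~\ref{criterion-cor}.
Its Hodge numbers and its Picard number do not depend on $M$. These invariants
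therefore do not bound the negativity of curves on minimal Mori dream
surfaces. This does not affect the bounded negativity conjecture
\cite{BHK13}, which concerns one surface at a time.
\end{remark}

\subsection{Large Euler characteristic}

\begin{lemma}
\label{arithmetic-lem}
Let $M=\operatorname{lcm}(m_1,\ldots,m_k)$. If $M$ is even, assume that
$M/m_i$ is odd for an odd number of indices $i$. Then every generator of
$\mathbb Z/M\mathbb Z$ is a sum $x_1+\cdots+x_k$ in which $x_i$ has order
exactly $m_i$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may work in one primary component
$\mathbb Z/p^v\mathbb Z$. Let $j\ge1$ be the number of indices with
$p^v\mid m_i$. For the other indices, choose any elements of the required
orders. They are multiples of $p$, so it remains to write a given unit as a
sum of $j$ units. If $p=2$, then $j$ is odd; any choice of $j-1$ units leaves
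a unit as remainder. If $p$ is odd, every unit $w$ is a sum of two units, as
one sees by choosing the first summand different from $0$ and $w$ modulo $p$.
Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Mainthm}(2)]
Choose $\mu\in\{5,6\}$ prime to $M$. Write $\chi=c\chi'$, where $\chi'$ is the
largest divisor of $\chi$ prime to $M$. Then $\chi'\ge kM\ge2$, and every
prime factor of $c$ divides $M$. By Lemma~\ref{arithmetic-lem}, there are
integers $a_i$ prime to $m_i$, with $1\le a_i<m_i$, and an integer $j$ such
that
\[
 \mu\chi'=\sum_{i=1}^ka_i\frac M{m_i}+jM.
\]
The sum over $i$ is less than $kM$, so $j\ge1$. Put
\[
 N=cM,\qquad e_i=a_i\frac N{m_i}\quad(1\le i\le k),\qquad
 e_{k+1}=\cdots=e_{k+j}=N.
\]
These numbers add up to $\mu\chi$, and $e_{k+1}$ is prime to $\mu$. Moreover,
$N/\gcd(N,e_i)$ equals $m_i$ for $i\le k$ and equals one for $i>k$.
Theorem~\ref{Halphen-thm} gives a Mori dream surface of type
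$(\chi;m_1,\ldots,m_k)$, and it has Kodaira dimension one by
\eqref{canonical-eq}.
\end{proof}

\begin{remark}
The values of $\chi$ not covered in Theorem~\ref{Mainthm}(2) are of the form
$c\chi'$, where $\chi'<kM$ and all prime factors of $c$ divide $M$. At most
$kM(1+\log_2x)^\omega$ of them lie below $x$, which is the estimate stated in
the introduction.

If only some value of $\chi$ is wanted, the parity condition can be dropped.
Take $N=M$ and $e_i=M/m_i$, and add at least one further part equal to $M$, so
that the total is a multiple of $\mu$ and at least $2\mu$. Hence, whenever $M$
is prime to $5$ or prime to $6$, the group \eqref{pi1-eq} is the fundamental
group of a Mori dream surface of Kodaira dimension one and Picard number two.
\end{remark}

\begin{thebibliography}{BHPV04}

\bibitem[AHL10]{AHL10}
M.~Artebani, J.~Hausen, and A.~Laface, \emph{On Cox rings of K3 surfaces},
Compos. Math. \textbf{146} (2010), 964--998.

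\bibitem[AL11]{AL11}
M.~Artebani and A.~Laface, \emph{Cox rings of surfaces and the anticanonical
Iitaka dimension}, Adv. Math. \textbf{226} (2011), 5252--5267.

\bibitem[AG25]{AG25}
M.~Artebani and S.~P\'erez Garbayo, \emph{Cox rings of nef anticanonical
rational surfaces}, \arxiv{2403.09945}.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex
surfaces}, second edition, Springer, 2004.

\bibitem[BHK+13]{BHK13}
T.~Bauer, B.~Harbourne, A.~L.~Knutsen, A.~K\"uronya, S.~M\"uller-Stach,
X.~Roulleau, and T.~Szemberg, \emph{Negative curves on algebraic surfaces},
Duke Math. J. \textbf{162} (2013), 1877--1894.

\bibitem[Bea82]{Bea82}
A.~Beauville, \emph{Les familles stables de courbes elliptiques sur
$\mathbb P^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{294} (1982), 657--660.

\bibitem[BT00]{BT00}
F.~Bogomolov and Y.~Tschinkel, \emph{Density of rational points on elliptic K3
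surfaces}, Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem[BKK16]{BKK16}
J.~I.~Burgos Gil, J.~Kramer, and U.~K\"uhn, \emph{The singularities of the
invariant metric on the Jacobi line bundle}, in: Recent advances in Hodge
theory, London Math. Soc. Lecture Note Ser. \textbf{427}, Cambridge University
Press, 2016.

\bibitem[CH98]{CH98}
L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent.
Math. \textbf{131} (1998), 345--392.

\bibitem[CD89]{CD89}
F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math.
\textbf{76}, Birkh\"auser, 1989.

\bibitem[FPP26]{FPP26}
F.~Fallucca, R.~Pignatelli, and F.~Polizzi, \emph{The Picard number of fibred
Mori dream surfaces}, \arxiv{2608.29485}.

\bibitem[Fre82]{Fre82}
M.~Freedman, \emph{The topology of four-dimensional manifolds}, J.
Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FM94]{FM94}
R.~Friedman and J.~W.~Morgan, \emph{Smooth four-manifolds and complex
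surfaces}, Springer, 1994.

\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J.
\textbf{48} (2000), 331--348.

\bibitem[KL19]{KL19}
J.~Keum and K.-S.~Lee, \emph{Examples of Mori dream surfaces of general type
with $p_g=0$}, Adv. Math. \textbf{347} (2019), 708--738.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[LL26a]{LL26a}
A.~Laface and S.~Li, \emph{Semiampleness on Jacobian elliptic surfaces of
Kodaira dimension one}, \arxiv{2609.23306}.

\bibitem[LL26b]{LL26b}
A.~Laface and S.~Li, \emph{Cox rings of Jacobian elliptic surfaces of Kodaira
dimension one}, \arxiv{2611.24570}.

\bibitem[LLL26]{LLL26}
A.~Laface, S.~Li, and J.~Liu, \emph{Mori dream Jacobian elliptic surfaces of
Kodaira dimension one}, \arxiv{2608.09002}.

\bibitem[Oka16]{Oka16}
S.~Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364}
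(2016), 1315--1342.

\bibitem[TVV11]{TVV11}
D.~Testa, A.~V\'arilly-Alvarado, and M.~Velasco, \emph{Big rational surfaces},
Math. Ann. \textbf{351} (2011), 95--107.

\bibitem[Tot10]{Tot10}
B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2},
Duke Math. J. \textbf{154} (2010), 241--263.

\end{thebibliography}

\end{document}
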